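# Lassos and Termination for Affine Programs with Disequality Guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nondeterministic programs over the rationals with affine assignments and polynomial disequality guards. Their safety problem has long been known to be decidable, by a Noetherian variant of the theory of well-structured transition systems. That theory gives no procedure for termination. We prove that if such a program has an infinite run, then it has one that follows an ultimately periodic sequence of transitions, and that this remains true under any ω-regular constraint. Termination is therefore Turing equivalent to the Skolem problem, and is decidable by the recent solutions of the latter.

**Keywords.** termination, affine program, Noetherian space, Skolem problem, rational series

## 1. Introduction

*General Context.* The usual way to refute termination is to exhibit a *lasso*: a stem $u$ and a cycle $v$ such that $uv^\omega$ can be executed. For well-structured transition systems with strongly monotone transitions, this method is complete. Every infinite run contains two comparable configurations, and the segment between them can be repeated forever [11]. For programs with arbitrary arithmetic tests, lassos do not suffice and termination is undecidable [8, 18]. See [4] for a survey of the positive results on linear loops.

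*The Noetherian Case.* Müller-Olm and Seidl [19] showed that safety is decidable for polynomial programs whose guards are disequalities $g(x)\neq0$. Goubault-Larrecq [12] recast their algorithm as an instance of the backward algorithm for well-structured systems, with the Zariski topology in place of a well quasi order.

The termination algorithm does not transfer in this way, since distinct rational points are incomparable in that topology. Already for a single affine loop, termination is the *Skolem problem*: does a given linear recurrence sequence have a zero? Solutions to this problem appeared in December 2026 [2, 24], and they settle the deterministic case.

With nondeterminism there are uncountably many runs to exclude. The closest work that we know of concerns multi-path loops under an *equality* guard [15], and systems with a single counter and disequality tests [1]. To our knowledge, termination of affine programs with disequality guards was not known to be decidable, even with an oracle for the Skolem problem.

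*This Work.* We prove that lassos are complete for these programs (Theorem 3). Equivalently, if some infinite word has all its prefixes in the support of a rational series over $\mathbb Q$, then so does some ultimately periodic word. Decidability follows (Theorem 4). The results of [2, 24] are used only in this last step, and are not needed for several classes of programs.

The lasso is not cut out of the given run. Section 3 extracts from the run a connected algebraic group, and singles out certain components of the guards, the *walls*, which behave like zero tests on counters. Section 4 shows that everything except the walls can be avoided periodically. It combines Skolem's $p$-adic method with the determinant method [6, 13]. Section 5 deals with the walls by a convexity argument. Section 6 shows that termination cannot be replaced by recurrence, and that no other kind of test can be allowed.

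## 2. Background

### 2.1. A Running Example

Start from $(x,y)=(5,2)$ and consider the program

```
while (x != y && x != y*y) { a: x++  or  b: y++ }
```

Suppose that we want a run with infinitely many $b$'s. One such run increases $y$ so slowly that $x>y^2$ always holds. No lasso can do this, so a lasso has to cross the parabola without touching it. The lasso $(aab)^\omega$ fails at $(9,3)$, although its cycle increases $x$, $y$ and $x-y$. The lasso $(ab)^\omega$ succeeds, because it keeps $x-y\in\{3,4\}$, whereas $y^2-y\in\{0,1,2\}$ modulo $5$.

The two guards are thus of different kinds. The parabola can be avoided by a congruence. The line $x=y$ cannot be crossed at all, and constrains the direction of the cycle. It is an example of a wall.

### 2.2. Definitions

*Programs.* An *affine program* has finitely many control states, an initial configuration $(q_0,c_0)$ with $c_0\in\mathbb Q^k$, and a finite set $\Sigma$ of transitions $(q,g,h,q')$. Here $g$ is a polynomial and $h$ an affine map, both over $\mathbb Q$. The transition leads from $(q,c)$ to $(q',h(c))$ if $g(c)\ne0$. Products and sums of squares express conjunctions and disjunctions of such guards. The program *terminates* if it has no infinite run from its initial configuration.

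*Linearization.* Affine maps act linearly on the vector of monomials of degree at most that of the guards. Take one copy of this vector for each control state, all zero except the current one, and add a coordinate holding the value of the last guard. This gives a row vector $x_0\in\mathbb Q^d$, a column vector $\ell$, and a morphism $w\mapsto M_w$ from $\Sigma^*$ to $\mathbb Q^{d\times d}$.

A finite or infinite word is *safe from $x$* if $xM_u\ell\neq0$ for each of its nonempty finite prefixes $u$. The runs of the program are the words safe from $x_0$, which we simply call *safe*. We work with an arbitrary triple $(x_0,M,\ell)$ from now on.

*Algebraic Groups.* Varieties are taken over $\mathbb C$, and $\mathbb Q_p$ is embedded in $\mathbb C$ when needed. In algebraic contexts, "closed", "open" and "dense" refer to the Zariski topology. We use the following standard facts [7].

- A closed submonoid of $\mathrm{GL}_n$ is a group.
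- If $\Delta$ is a dense subgroup of a connected group $G$, then its subgroups of finite index are dense, and $[\Delta,\Delta]$ is dense in $[G,G]$.
- A connected commutative linear group is the product of a vector group and a torus.
- Torsion subgroups of $\mathrm{GL}_n(\mathbb Q)$ are finite.

**Fact 1.** *Every subgroup $\Delta$ of $\mathrm{GL}_n(\mathbb Q)$ has a finitely generated subgroup with the same closure.*

*Proof.* Take a finitely generated subgroup whose closure has maximal dimension, and let $H$ be the identity component of that closure. By maximality, $\Delta$ normalizes $H$ and has torsion image in $\overline\Delta/H$. This image is finite, so adding finitely many generators suffices. ∎

*$p$-adic Series.* Let $p$ be an odd prime. By a *series* we mean a power series over $\mathbb Q_p$ whose coefficients tend to $0$. It defines a function on $\mathbb Z_p^n$, which vanishes on an open subgroup only if the series is zero. The ring of series is Noetherian and its ideals are closed [5, §5.2].

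An *analytic set* is the set of common zeros in $\mathbb Z_p^n$ of a family of series. Descending chains of analytic sets stabilize. Every analytic set is defined by a single series, since $F_1^2-pF_2^2$ vanishes only where $F_1$ and $F_2$ both do.

The *degree* of a nonzero series is obtained by scaling it so that its largest coefficient is a unit, and taking the total degree of its reduction modulo $p$. Degrees add under products and are invariant under translations by $\mathbb Z_p^n$. In one variable, the degree bounds the number of zeros in $\mathbb Z_p$ (Strassman's theorem). The next lemma is a well-known uniformity property [9].

**Lemma 2.** *For every series $\Psi(X,Y)$ there is $D$ such that, for all $x\in\mathbb Z_p^n$, the series $\Psi(x,Y)$ is zero or has degree at most $D$.*

*Proof.* Write $\Psi=\sum_\alpha c_\alpha(X)Y^\alpha$. The ideal generated by all the $c_\alpha$ is generated by finitely many of them. By the open mapping theorem, each $c_\alpha$ is a combination of these with coefficients of norm $O(\|c_\alpha\|)$, and this bound is less than $1$ for large $|\alpha|$. Such a $c_\alpha(x)$ is strictly smaller than the value of some generator, unless all the generators vanish at $x$. ∎

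## 3. Deciding Termination

Our main result is the following.

**Theorem 3.** *Let $w$ be a safe infinite word and $\sigma$ a letter occurring infinitely often in $w$. Then there is a safe word $uv^\omega$ such that $\sigma$ occurs in $v$.*

Taking the product of a program with a Büchi automaton shows more: every ω-regular set that contains an infinite run contains a lasso run.

**Theorem 4.** *Termination of affine programs with polynomial disequality guards is Turing equivalent to the Skolem problem. By [2, 24], it is therefore decidable.*

### 3.1. Two Semi-Algorithms

*Proof of Theorem 4 from Theorem 3.* If the program terminates, its tree of runs is finite by König's lemma, and we find this out by exploring it.

Otherwise some lasso is safe. A lasso $uv^\omega$ is safe exactly when $u$ is safe and, for each nonempty prefix $q$ of $v$, the linear recurrence sequence $n\mapsto x_0M_uM_v^nM_q\ell$ has no zero. We can thus enumerate lassos and test each with finitely many calls to a Skolem oracle.

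Conversely, a linear recurrence sequence has a zero exactly when the loop that applies its companion matrix, guarded by "the current term is nonzero", terminates. Finally, [24, Corollary 1.2] and [2] state that the Skolem problem is decidable for integer sequences, to which rational ones reduce by scaling. ∎

In two cases the oracle calls were already known to be decidable.

- *Every eigenvalue of every product of update matrices has a real power.* This covers triangular updates and updates whose linear parts generate a finite monoid, with arbitrary polynomial guards. After splitting into residue classes, each sequence is zero or has a single dominant root.
- *There are at most three variables, and guards are conjunctions of affine disequalities.* The sequences then have order at most four [17, 23].

### 3.2. From a Run to a Group

We now begin the proof of Theorem 3, and fix $w$ and $\sigma$. The first lemma replaces the two comparable configurations of the well-structured case. It yields infinitely many loops that are safe from one point and whose effects have the identity as a Zariski limit. Working at the eventual rank is a classical device for matrix products [3].

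**Lemma 5.** *There are a safe word $u$, a subspace $E\subseteq\mathbb Q^d$ containing $x=x_0M_u$, and words $\lambda_1,\lambda_2,\dots$ containing $\sigma$, such that:*

1. *each $\lambda_n$ is safe from $x$, and $M_{\lambda_n}$ induces an automorphism $L_n$ of $E$;*
2. *the closure $S$ of $\{L_n\}$ in $\mathrm{GL}(E)$ is irreducible and contains the identity $I$, and every nonempty open subset of $S$ contains all but finitely many $L_n$.*

*Proof.* Let $M[i,j)$ be the matrix of the factor $w[i,j)$. The limit of its rank as $j\to\infty$ is nondecreasing in $i$, so it equals a constant $r\geq 1$ for $i\ge i_0$. Put $\Pi_t=M[i_0,t)$. For large $t$, the matrices $\Pi_t$ have rank $r$ and the same left kernel.

Among the infinite sets $\Theta$ of such times, choose one for which the closure of $\{\Pi_t: t\in\Theta\}$ is minimal. All infinite subsets of $\Theta$ then give the same closure. Hence:

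$(*)$ a polynomial that is nonzero at $\Pi_t$ for one $t\in\Theta$ is nonzero at $\Pi_t$ for all but finitely many $t\in\Theta$.

Pick $t_0<t_1$ in $\Theta$ such that $e=w[t_0,t_1)$ contains $\sigma$ and $M_e$ has rank $r$. As $\Pi_{t_1}=\Pi_{t_0}M_e$, the matrices $\Pi_{t_1}$ and $M_e$ have the same row space $E$. Let $u=w[0,t_1)$.

For a matrix $\Pi$ that annihilates the common left kernel, the equation $\Pi_{t_1}L(\Pi)=\Pi M_e$ defines an endomorphism $L(\Pi)$ of $E$. It depends linearly on $\Pi$, and $L(\Pi_{t_0})=I$. For $t>t_1$ in $\Theta$, the word $w[t_1,t)\,e$ induces $L(\Pi_t)$ on $E$.

This word is safe from $x$ for all but finitely many $t$. Its first part is safe because $w$ is. Its second part is safe if $x_0M[0,i_0)\,\Pi_tM_q\ell\ne0$ for all nonempty prefixes $q$ of $e$. These conditions hold at $t=t_0$, so $(*)$ applies. In the same way, $\det L(\Pi_t)\ne0$ for all but finitely many $t$.

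Let the $\lambda_n$ be the remaining words. Item 2 follows from $(*)$ applied to polynomials in $L(\Pi)$. ∎

We call the $\lambda_n$ *loops*, and identify a word of loops with its matrix in the group $\Gamma$ generated by the $L_n$. The closures of $S,S^2,S^3,\dots$ form an increasing chain of irreducible sets. The chain stabilizes at some $\overline{S^\mu}=G$, which is a connected group defined over $\mathbb Q$, and $\Gamma$ is dense in $G$. Put $G'=[G,G]$.

The *guards* of a loop $\lambda$ are the linear forms $g\mapsto xgM_q\ell$, for $q$ a nonempty prefix of $\lambda$. The loop is safe from $xg$ exactly when none of them vanishes at $g$. Every guard is nonzero at $I$.

### 3.3. Walls

**Definition 6.** A *slope* is a nonzero homomorphism $\varphi:\Gamma\to\mathbb Q$ whose kernel is not dense in $G$. Let $K_\varphi$ be the identity component of the closure of $\ker\varphi$. It is a proper subgroup of $G$, defined over $\mathbb Q$ and containing $G'$.

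Let $f$ be a nonzero regular function on $G$. A *wall* of $f$ with slope $\varphi$ is a coset $gK_\varphi$, with $g\in G$, on which $f$ vanishes. If there is one, we say that $\varphi$ is a slope *of $f$*. The *offsets* of $f$ for $\varphi$ are the numbers $\varphi(\gamma)$ such that $\gamma\in\Gamma$ and $\gamma K_\varphi$ is a wall of $f$. The slopes and offsets of a loop are those of its guards.

The kernel of $\varphi$ has finite image in $G/K_\varphi$. The image of $\Gamma$ there is dense, hence infinite, and so has rank one. An element $\gamma\in\Gamma$ therefore has finite order modulo $K_\varphi$ exactly when $\varphi(\gamma)=0$. In particular $\varphi(\gamma)$ depends only on $\gamma K_\varphi$.

Write $G/G'=V\times T$, with $V$ a vector group and $T$ a torus split by a number field $\mathbb K$. The group $\Gamma$ need not be finitely generated. The next lemma shows that finitely many loops nevertheless determine all the slopes.

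**Lemma 7.** *The slopes span a finite-dimensional space over $\mathbb Q$. There is a nonempty finite set $\mathcal B_0$ of loops with the following properties.*

1. *It generates a dense subgroup of $G$, and no nonzero linear combination of slopes vanishes on it.*
2. *Call a subgroup $\Gamma_1\le\Gamma$* rich *if it is dense and contains, for each $b\in\mathcal B_0$, an element congruent modulo $G'$ to a positive power of $b$. If $\Gamma_1$ is rich, then every nonzero homomorphism $\beta:\Gamma_1\to\mathbb Q$ with non-dense kernel is the restriction of a slope $\varphi$ such that $K_\varphi\subseteq\overline{\ker\beta}$.*

*Proof.* Let $\mathcal X$ be the direct sum of the space of rational linear forms on $V$ and the character group of $T$ tensored with $\mathbb Q$. It has finite dimension $e$. Each element of $\mathcal X$ is a homomorphism from $\Gamma$ to the vector space $\Omega=\mathbb Q\oplus(\mathbb K^\times\otimes\mathbb Q)$. Fix a basis of $\Omega$.

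For $\xi\in\mathcal X^e$, the coordinates of $\xi(\gamma)\in\Omega^e$ are linear in $\xi$. Vanishing of $\xi(\gamma)$, and linear dependence of $\xi(\gamma)$ and $\xi(\gamma')$, are thus polynomial conditions on $\xi$. By Hilbert's basis theorem there is a finite set $\mathcal B_0$ of loops such that, for every $\xi$, if $\xi(\mathcal B_0)$ spans a space of dimension $0$ or $1$, then $\xi(\Gamma)$ spans the same space.

Let $K\supseteq G'$ be a closed subgroup defined over $\mathbb Q$. Choose $\xi_K\in\mathcal X^e$ spanning the linear forms and characters that are trivial on $K$. Then $\xi_K(\gamma)=0$ exactly when $\gamma$ has finite order modulo $K$.

For a slope $\varphi$ and $K=K_\varphi$, this gives $\xi_K(\gamma)=\varphi(\gamma)c$ with $c\neq0$. Since $\xi_K(\mathcal B_0)\ne\{0\}$, the slope $\varphi$ is proportional to a coordinate of some element of $\mathcal X$, and that coordinate is among the finitely many that occur in the values of $\mathcal X$ on $\mathcal B_0$. So the slopes span a finite-dimensional space. Enlarging $\mathcal B_0$ and using Fact 1 gives item 1.

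For item 2, take $K=\overline{\ker\beta}$. The image of $\Gamma_1$ in $G/K$ is infinite and has rank one. By richness $\xi_K(\mathcal B_0)$ spans at most a line, and therefore so does $\xi_K(\Gamma)$. Write $\xi_K(\gamma)=\varphi(\gamma)c$. The kernel of $\varphi$ has torsion, hence finite, image in $G/K$. So $\varphi$ is a slope and $K_\varphi\subseteq K$. It vanishes on $\ker\beta$ but not on $\Gamma_1$, so a multiple of it extends $\beta$. ∎

**Lemma 8.** *A nonzero regular function $f$ on $G$ has finitely many slopes up to scalars, and finitely many offsets for each slope.*

*Proof.* The cosets of $G'$ on which $f$ vanishes form a proper closed subset of $V\times T$. Take a nonzero function $\sum_\chi P_\chi\,\chi$ vanishing on this subset, where the $\chi$ are distinct characters and the $P_\chi$ are nonzero polynomials on $V$. Let $\varphi$ be a slope of $f$, and write $K_\varphi/G'=V_0\times T_0$.

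If two of the characters agree on $T_0$, their ratio is a nonzero homomorphism $\Gamma\to\mathbb K^\times\otimes\mathbb Q$ that vanishes on $\ker\varphi$. It determines $\varphi$ up to a scalar.

Otherwise, by linear independence of characters, every $P_\chi$ vanishes on a coset of $V_0$. Then $V/V_0$ is nontrivial and has a dense subgroup of rational points of rank one, so it is a line. That coset is thus one of the finitely many hyperplanes on which $P_\chi$ vanishes, and its direction determines $\varphi$ up to a scalar.

Now fix $\varphi$. The walls with slope $\varphi$ form a proper closed subset $Z$ of $G/K_\varphi$. If this quotient is a vector group, it is a line as above, and $Z$ is finite.

Otherwise it has a nontrivial character. Since $\mathbb K^\times$ is free abelian modulo torsion, $\varphi(\Gamma)$ is cyclic. The image of $\Gamma$ is then a finite union of cosets of a cyclic group $\langle g\rangle$. Every $\langle g^a\rangle$ with $a\geq1$ is dense, so $Z$ contains no coset of it. By the Skolem–Mahler–Lech theorem [14], $Z$ contains only finitely many points of the image of $\Gamma$. ∎

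## 4. Avoiding All but the Walls

This section proves the following statement. Fix a basis of $E$.

**Proposition 9.** *Let $v_1,\dots,v_s\in\Gamma$ have entries in $\mathbb Z_p$, be congruent to $I$ modulo $p$, and generate a rich subgroup $\Gamma_1$. Let $\mathcal F$ be a finite set of rational linear forms on $\mathrm{End}(E)$, each nonzero on $G$.*

*There is a nonempty open set $O\subseteq G$ such that every $y\in O\cap\Gamma$ admits an ultimately periodic sequence $i_1i_2\cdots$ with this property: if some $f\in\mathcal F$ vanishes at a point $yv_{i_1}\cdots v_{i_k}$, then that point lies on a wall of $f$.*

### 4.1. Counting Zeros

We use two published results.

- An absolutely irreducible plane curve of degree $e\geq2$ has $O_e(\kappa^{3/4})$ integer points in a square of side $\kappa\geq1$, uniformly in its coefficients [6].
- The multiplicities of a nonzero polynomial of degree $D$ at the points of $\mathbb F_p^2$ sum to at most $pD$ [10].

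For given $N$ and $C$, the *box* is the set of integer pairs $(j,k)$ with $1\le j\le N$ and $|k|\le CN$.

**Lemma 10.** *Let $\Psi(x,j,k)$ be a series, $C\ge1$ and $\varepsilon>0$. There are $B$ and $N_0$ such that, for all $N\ge N_0$ and $x\in\mathbb Z_p^n$, one of the following holds.*

1. *The zeros of $\Psi(x,\cdot,\cdot)$ in the box have at most $\varepsilon N$ distinct first coordinates.*
2. *There are $(j,k)$ in the box and integers $1\le a\le B$, $|b|\le B$ such that $\Psi(x,j+at,k+bt)=0$ for all $t\in\mathbb Z_p$.*

*Proof.* Let $D$ be a bound given by Lemma 2, both for $\Psi$ with parameter $x$ and for $\Psi(x,j+at,k+bt)$ with parameters $x,j,k,a,b$. We choose constants $B$ and $\kappa$ at the end. Assume that item 2 fails. Then $F=\Psi(x,\cdot,\cdot)$ is nonzero, and we scale it so that its largest coefficient is a unit. Let $h$ satisfy $N/(p\kappa)<p^h\le N/\kappa$.

*Few residue classes contain a zero.* This step follows Oesterlé [20]. For $c\in\{0,\dots,p-1\}^2$, comparing valuations of coefficients shows that the degree of $F(c+pY)$ is at most the multiplicity at $c$ of the reduction of $F$. These degrees therefore sum to at most $pD$. By induction, the degrees of $F(c+p^hY)$, with $c$ ranging over the classes modulo $p^h$, sum to at most $Dp^h$. A series of degree $0$ has no zero. Hence at most $DN/\kappa$ classes contain a zero.

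*In each class the zeros lie on a curve.* Take one zero $z$ in the box. The zeros of its class in the box have the form $z+p^hu$, with $u\in\mathbb Z^2$ and $\|u\|_\infty\le2Cp\kappa$.

In $F(z+p^hY)$, some coefficient of order at most $D$ has valuation at most $hD$, and all those of higher order have valuation at least $h(D+1)$. Truncating and rescaling gives a polynomial over $\mathbb Z_p$ of degree at most $D$, with a unit coefficient, that vanishes modulo $p^h$ at every such $u$.

Form the integer matrix $(u^\alpha)$, with a row for each $u$ and a column for each $|\alpha|\le D$. Every square submatrix using all the columns has determinant divisible by $p^h$. These determinants are bounded in terms of $C,p,\kappa,D$, so for large $N$ they vanish. All the $u$ thus lie on a curve of degree at most $D$ defined over $\mathbb Q$.

*Counting.* Consider the $\mathbb Q$-irreducible components of that curve.

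- A nonlinear component contains $O(\kappa^{3/4})$ of the points. If it is not absolutely irreducible, it has at most $D^2$ rational points by Bézout's theorem.
- A vertical line accounts for one first coordinate.
- A line whose primitive direction has a coordinate larger than $B$ in absolute value contains $O(\kappa/B+1)$ of the points.
- Any other line contains at most $D$ zeros, because item 2 fails.

The total number of first coordinates is $O\big(N(\kappa^{-1/4}+1/B)\big)$, with a constant depending only on $C,p,D$. Take $B$ and $\kappa$ large enough. ∎

### 4.2. A Periodic Strategy

A *flow* on $X=\mathbb Z_p^n$ is an action $(x,t)\mapsto xv^t$ of $\mathbb Z_p$ given by series with coefficients in $\mathbb Z_p$. Fix flows $v_1,\dots,v_s$, and let $\mathbb F$ be the free product of $s$ copies of $\mathbb Z_p$. Its elements are words $v_{i_1}^{t_1}\cdots v_{i_l}^{t_l}$, and it acts on $X$ by isometries. Each $\beta\in\mathbb Q^s$ defines a homomorphism $\mathbb F\to\mathbb Q_p$ by $v_i^t\mapsto\beta_it$.

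A series $F$ is *blocked* at $x$ if, for some $\beta\in\mathbb Q^s$, we have $F(xg)=0$ for all $g\in\ker\beta$. Topological terms in this subsection are $p$-adic.

**Lemma 11.** *For every finite set $\mathcal G$ of series there is a finite set $\mathcal T$ of words with integer exponents such that the following holds. Let $x\in X$, and let $Y$ be the closure of $x\mathbb F$. Suppose that no $F\in\mathcal G$ vanishes on a point of $x\mathcal T$ or is blocked at a point of $Y$.*

*Then there is an ultimately periodic sequence $i_1i_2\cdots$ such that no $F\in\mathcal G$ vanishes at any point $xv_{i_1}\cdots v_{i_k}$, $k\geq0$.*

*Proof.* We move in *phases* $i\in\mathbb Z/s$, taken cyclically. Phase $i$ applies $v_i^j$ for some $1\le j\le N$. We first build a finite forest of obstacles, which determines $N$.

*The forest.* A node consists of an analytic set $H\subseteq X\times\mathbb Z_p$, a phase, an integer width $C_H$, and a word $g_H$. For each $F\in\mathcal G$ and each $i$ there is a root
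$$\{(y,k):F(yv_i^k)=0\}$$
of phase $i$ and width $1$, with the empty word. Put $H^*=\{(yg_H,k):(y,k)\in H\}$. A node is a *leaf* if it has an ancestor $s$ levels above it with the same set $H^*$.

Suppose that level $l\geq0$ has been built and has $n_l$ nodes. Give each of them the budget $\varepsilon_H=2^{-l-2}/n_l$. Let $H$ be a node of this level that is not a leaf, with phase $i$, and put $v=v_{i-1}$. Apply Lemma 10 with $C_H$ and $\varepsilon_H$ to a series defining $\{(y,j,k):(yv^j,k)\in H\}$. This gives $B$ and $N_0$. For all integers $0\le j<a\le B$ and $|b|\le B$, create the child
$$H'=\{(y,k):(yv^{j+at},k+bt)\in H\text{ for all }t\in\mathbb Z_p\},$$
with phase $i-1$, width $C_H+B$, and word $v^jg_H$.

Taking $t=0$ shows that $H'^*\subseteq H^*$. Descending chains of analytic sets stabilize, so every branch reaches a leaf. By König's lemma the forest is finite.

Let $N$ exceed all the numbers $N_0$. Let $\mathcal T$ consist of the words $g_Hv_i^k$, where $H$ is a node, $i$ is the phase of its root, and $|k|\le C_HN$. Put
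$$\widehat H=\{y\in Y:(y,k)\in H\text{ for some integer }|k|\le C_HN\}.$$
This set is closed. Since $H^*$ is contained in its root, the hypothesis on $x\mathcal T$ gives $x\notin\widehat H$.

**Claim 11.1.** *If $H$ is a leaf, then $\widehat H$ is empty.*

Let $H_0,\dots,H_s=H$ be the last nodes of the branch, which all have the same set $H^*$, and let $g_0,\dots,g_s$ be their words. Suppose that $H_{l+1}$ was obtained from $H_l$ using the flow $v_{(l)}$ and the integers $j_l,a_l,b_l$. The flows $v_{(0)},\dots,v_{(s-1)}$ are $v_1,\dots,v_s$ in some order.

Put $u_l^t=g_l^{-1}v_{(l)}^tg_l$. By the definition of a child, $H^*$ is invariant under the maps
$$(y,k)\mapsto(yu_l^{a_lt},\,k+b_lt).$$
Since $g_{l+1}=g_lu_l^{j_l}$, induction on $l$ shows that the $u_l^t$ generate every $g_0^{-1}v_{(l)}^tg_0$. Hence they generate $\mathbb F$. Define $\beta$ by $\beta(v_{(l)})=b_l/a_l$.

Fix $(y,k)\in H^*$ and indices $l_1,\dots,l_m$. The tuples $(t_1,\dots,t_m)$ for which $g=u_{l_1}^{t_1}\cdots u_{l_m}^{t_m}$ lies in $\ker\beta$ form a free $\mathbb Z_p$-module $\Lambda$. For tuples in the open subgroup $a_0\cdots a_{s-1}\Lambda$, invariance gives $(yg,k)\in H^*$. As $H^*$ is analytic, this holds on all of $\Lambda$.

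So $(yg,k)\in H^*$ for every $g\in\ker\beta$. If the root comes from $F$ and $i$, this gives $F(ygv_i^k)=0$. The subgroup $\ker\beta$ is normal, so $F$ is blocked at $yv_i^k$. By hypothesis $y\notin Y$, which proves the claim.

**Claim 11.2.** *There are clopen subsets $U_H\supseteq\widehat H$ of $Y$, none containing $x$, that are empty for leaves and have the following property for every other node $H$, of phase $i$. If $y\in Y$ lies in $U_{H'}$ for no child $H'$, then $yv_{i-1}^j\in U_H$ for at most $\varepsilon_HN$ values $j\in[1,N]$.*

We proceed upwards from the leaves. The property holds with $\widehat H$ in place of $U_H$. Indeed, otherwise Lemma 10 gives a line of zeros through a point of the box. Moving along this line until its first coordinate lies in $[0,a)$ changes the second coordinate by at most $BN$, so $y\in\widehat{H'}$ for some child $H'$.

The points $y$ under consideration form a compact set, and there are finitely many $j$. The property therefore persists for a small enough clopen neighbourhood of $\widehat H$. This proves the claim.

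*The strategy.* Let $Y_i$ be the complement in $Y$ of all the sets $U_H$ of phase $i$. It is clopen and contains $x$. The budgets sum to less than $1$. By Claim 11.2, every $y\in Y_i$ therefore has some $j\in[1,N]$ with $yv_i^j\in Y_{i+1}$. Choose the least one. Since $y$ avoids the roots of phase $i$, no $F\in\mathcal G$ vanishes at $y,yv_i,\dots,yv_i^j$.

For large $h$, membership of a point of $Y$ in each $Y_i$ depends only on its class modulo $p^h$. The flows act on these classes. Our choices are thus made by a deterministic machine with finitely many states, and are ultimately periodic. ∎

### 4.3. Dividing Out the Walls

A guard with a wall may be blocked. We remove its walls as linear factors. The set $O$ has to be fixed before $y$ is known, so we first list all the quotients that can arise.

*Proof of Proposition 9.* The formula $v_i^t=\exp(t\log v_i)$ defines a flow on matrices over $\mathbb Z_p$. Let $D$ be given by Lemma 2 for all the series $f(gv_i^t)$ with $f\in\mathcal F$, the entries of $g$ being parameters.

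No slope vanishes on the dense group $\Gamma_1$. Scale each of the finitely many slopes $\varphi$ of the forms in $\mathcal F$ so that all the $\varphi(v_i)$ lie in $\mathbb Z_p$ and one of them, $\varphi(v_\varphi)$, equals $1$.

A point of $X$ consists of a matrix and of $D+1$ *counters* for each pair $(f,\varphi)$ with $\varphi$ a slope of $f$. The flow $v_i^t$ multiplies the matrix on the right, and adds $t\varphi(v_i)$ to each counter of type $(f,\varphi)$. For such a counter $z$ and a series $F$, put
$$\partial_zF(\xi)=\frac{F(\xi)-F(\xi v_\varphi^{-z(\xi)})}{z(\xi)}.$$
This is again a series, since the numerator vanishes when $z=0$.

Finitely many series arise from $\mathcal F$ by applying the operators $\partial_z$ for distinct counters. Let $\mathcal T$ contain the empty word and the sets that Lemma 11 gives for all subsets of this family. Define
$$O=\{g\in G:f(g\gamma)\ne0\text{ for all }f\in\mathcal F,\ \gamma\in\mathcal T\}.$$

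Let $y\in O\cap\Gamma$. We start from a point $\xi_0\in X$ whose matrix is $p^hy$, with $h$ large enough to make it integral. Its counters will be set as we go. Let $Y$ be the $p$-adic closure of its orbit. For each $f\in\mathcal F$ we maintain an identity
$$f=z_1\cdots z_k\,F_f\quad\text{on }Y,\tag{1}$$
where the $z_j$ are distinct counters belonging to $f$, and $F_f=\partial_{z_k}\cdots\partial_{z_1}f$. The series $F_f$ depends on no other counter. Initially $k=0$.

At most $D$ counters of any one type $(f,\varphi)$ can occur in (1). Indeed, each contributes a factor of degree $1$ to the series $t\mapsto f(p^hyv_\varphi^t)$, which is nonzero and has degree at most $D$.

Suppose that $F_f$ is blocked at some $\xi\in Y$, with witness $\beta$. The matrix of $\xi$ is $p^hyg$ for some $g\in G$. Let $\Delta\le\Gamma_1$ be the image of the words with integer exponents in $\ker\beta$. By (1), $f$ vanishes on $yg\Delta$. So $\Delta$ is not dense, and has infinite index in $\Gamma_1$. The values of $\beta$ on words with integer exponents form a cyclic group, which maps onto $\Gamma_1/\Delta$. Hence $\beta$ induces a nonzero homomorphism on $\Gamma_1$ with kernel $\Delta$. By Lemma 7, it is the restriction of a multiple of a slope $\varphi$ such that $ygK_\varphi$ is a wall of $f$.

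Take an unused counter $z$ of type $(f,\varphi)$, and shift its initial value so that $z(\xi)=0$. We claim that $F_f$ vanishes on $Y\cap\{z=0\}$. The action is isometric, so any point of this set is a limit of points $\xi g_n$ with $g_n\in\mathbb F$ and $\varphi(g_n)\to0$. It is then also the limit of the points $\xi g_nv_\varphi^{-\varphi(g_n)}$, where $F_f$ vanishes.

It follows that $F_f=z\,\partial_zF_f$ on $Y$, which extends (1) by one factor. By the bound above, an unused counter is always available and the process stops.

At that stage no $F_f$ is blocked on $Y$. By (1) and the choice of $O$, none vanishes on a point of $\xi_0\mathcal T$. Lemma 11 gives an ultimately periodic sequence along which no $F_f$ vanishes.

Suppose that $f$ vanishes at a point $y'$ of this sequence. Then some counter in (1), of type $(f,\varphi)$ say, is zero there. It stays zero under $\Gamma_1\cap\ker\varphi$, so $f$ vanishes on $y'(\Gamma_1\cap\ker\varphi)$. By Lemma 7, the Zariski closure of this set contains a wall through $y'$. ∎

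## 5. Avoiding the Walls

If there were finitely many slopes in all, we could choose cycles that move away from every wall. However, a loop such as `z := y; (z := z + y)^n` followed by the guard `x != z` has a slope that depends on $n$. Choosing loops that move away from known walls can therefore create new ones. We show that one direction respects all the walls that cannot be crossed, and we jump over the others.

### 5.1. Choosing a Direction

There are countably many slopes. By a diagonal argument, there is an infinite set $J$ of indices along which every sequence $\varphi(L_n)$ is bounded or tends to $\pm\infty$. Accordingly, we call $\varphi$ *bounded*, or *rising* if the limit is $+\infty$. We identify rising slopes that are positive multiples of each other.

Let $\pi:\Gamma\to\mathbb Q^m$ be given by a basis of the span of the slopes. Every slope is then a linear form on $\mathbb R^m$. A rising slope $\varphi$ is *rigid* if it is a slope of every loop $\lambda$ with $\varphi(\lambda)<0$.

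**Lemma 12.** *There are a finite set $\mathcal A$ of loops, a subset $\mathcal B$ containing $\mathcal B_0$, and a word $z$ whose set of letters is $\mathcal B$, such that every rising slope $\varphi$ of a loop in $\mathcal A$ satisfies one of the following:*

- *$\varphi(z)>0$;*
- *$\varphi(z)<0$, and there is a word $w_\varphi$ over $\mathcal A$ with $\varphi(w_\varphi)<0$, none of whose letters has slope $\varphi$.*

*Proof.* Let $\mathcal C$ be the convex cone generated by all the $\pi(L_n)$. It has nonempty interior. Let $\mathcal R$ consist of the rigid slopes, scaled to unit length, and of the unit linear forms that are nonnegative on $\mathcal C$.

By Lemma 8, only finitely many rigid slopes are negative on any given loop. Every accumulation point of rigid slopes is thus nonnegative on $\mathcal C$, and $\mathcal R$ is compact.

Let $c$ be interior to $\mathcal C$. Any finitely many members of $\mathcal R$ are positive at $c+\pi(L_n)$ for large $n\in J$. So $0$ is not in the convex hull of $\mathcal R$. By separation, the open cone $\mathcal C'$ on which all members of $\mathcal R$ are positive is nonempty. It lies in the interior of $\mathcal C$.

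A rational point of $\mathcal C'$ is therefore a positive rational combination of finitely many $\pi(L_n)$, among which we may include those of $\mathcal B_0$. This gives a word $z$ with $\pi(z)\in\mathcal C'$, and a set $\mathcal B\supseteq\mathcal B_0$ of letters.

For each non-rigid rising slope $\varphi$ of a loop in $\mathcal B$, choose a loop $w_\varphi$ witnessing that it is not rigid. Let $\mathcal A$ be $\mathcal B$ together with these loops.

As $\pi(\mathcal B)$ spans $\mathbb R^m$, we can perturb the proportions of the letters in $z$ so that $\pi(z)$ stays in $\mathcal C'$ and no slope of a loop in $\mathcal A$ vanishes on it. A rising slope with $\varphi(z)<0$ is then not rigid. If it is a slope of a loop in $\mathcal B$, we have already chosen $w_\varphi$. If not, take $w_\varphi=z$. ∎

Let $\Phi^+$ and $\Phi^-$ be the finite sets of rising slopes in the two cases of Lemma 12. Every slope of a loop in $\mathcal A$ is bounded or proportional to a member of $\Phi^+\cup\Phi^-$.

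Scale each $\varphi\in\Phi^-$ to take integer values on $\mathcal A$. Choose an integer $R$ that bounds, for every $\varphi\in\Phi^-$, both $\sum_{b\in\mathcal B}|\varphi(b)|$ and the absolute values of the offsets of the loops in $\mathcal A$.

### 5.2. Jumping over Walls

**Lemma 13.** *There are $\theta\in\mathbb R^m$, an integer $P\geq1$ and a finite set $\mathcal U$ of nonempty words over $\mathcal A$ such that:*

1. *for $U\in\mathcal U$, we have $\varphi(U)>0$ if $\varphi\in\Phi^+$, and $\varphi(U)\in P\mathbb Z$ if $\varphi\in\Phi^-$;*
2. *if $U'\lambda$ is a prefix of a word of $\mathcal U$ and $\varphi\in\Phi^-$ is a slope of the loop $\lambda$, then $P\varphi(\theta)+\varphi(U')$ is at distance more than $2R$ from $P\mathbb Z$;*
3. *$\mathcal U$ generates a dense subgroup of $G$, and for each $b\in\mathcal B$ there are $U_b,U_0\in\mathcal U$ with $U_bU_0^{-1}\equiv b^P$ modulo $G'$.*

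*Proof.* Call $z^c$ and the words $z^cb$, for $b\in\mathcal B$, the *variants*. Take $c$ large enough that they have the same signs as $z$ under $\Phi^+\cup\Phi^-$.

For a variant $z'$, a *crossing* is a pair $(\varphi,\tau)\in\Phi^-\times[0,1]$ such that $\varphi(\theta+\tau\pi(z'))$ is an integer. The members of $\Phi^-$ are pairwise non-proportional. So for generic $\theta$, the crossings of each variant have distinct times $\tau$, all in $(0,1)$.

Let $R'$ be $2R$ plus the largest value of $|\varphi|$ on a prefix of a variant, for $\varphi\in\Phi^-$. Below, $O(1)$ denotes a bound independent of $P$.

*Inserting jumps.* Read $P$ copies of $z'$, keeping track of the position $P\theta+\pi(\text{prefix read})$. Consider a crossing $(\varphi,\tau)$ with integer value $\nu$. At the first boundary between two copies where $\varphi$ of the position is at most $P\nu+R'$, insert $w_\varphi^{2R'+1}$.

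The insertions have total length $O(1)$. The position therefore stays within $O(1)$ of the straight segment from $P\theta$ to $P(\theta+\pi(z'))$. Consequently a slope $\varphi\in\Phi^-$ can be within $2R$ of $P\mathbb Z$ only within $O(1)$ copies of one of its own crossings. For large $P$, these stretches are far from each other and from both ends.

In the stretch for $(\varphi,\tau)$, the value of $\varphi$ exceeds $P\nu+2R$ at every letter before the insertion. It is below $P\nu-2R$ at every letter after the insertion. No inserted letter has slope $\varphi$. This gives item 2.

*Adjusting the end.* As $\pi(\mathcal B)$ spans $\mathbb Q^m$, there is a vector $e\in\mathbb Z^{\mathcal A}$ with $\pi(e)=0$ whose coordinates outside $\mathcal B$ are at least the numbers of inserted letters, for every variant.

Replace the last $c_1$ copies of $z'$ by a *tail*, chosen so that the vector of letter counts of the whole word is $P$ times that of $z'$, plus $e$. For large $c_1$, independent of $P$, the required counts for the tail are nonnegative, and those of the letters in $\mathcal B$ are as large as we like. The tail has length $O(1)$, so for large $P$ item 2 holds for every ordering of it.

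Let $\mathcal U$ consist of all the resulting words, for all variants and all orderings. Each satisfies $\pi(U)=P\pi(z')$, which gives item 1. Comparing letter counts for the variants $z^cb$ and $z^c$ gives $U_bU_0^{-1}\equiv b^P$.

*Density.* Words over $\mathcal B$ are dense in $G$. By Fact 1, finitely many commutators $(\alpha\alpha')^{-1}\alpha'\alpha$ of such words generate a dense subgroup of $G'$. For large $c_1$, each of them equals $U^{-1}U'$ for two words of $\mathcal U$ that differ only in ending with $\alpha\alpha'$ or $\alpha'\alpha$. The closure of $\langle\mathcal U\rangle$ thus contains $G'$ and every $b^P$. Modulo $G'$, the latter generate a subgroup of finite index in the dense group $\langle\mathcal B\rangle$. So the closure is $G$. ∎

### 5.3. Closing the Lasso

*Proof of Theorem 3.* Take an odd prime $p$ such that the matrices of $\mathcal U$ and their inverses have entries in $\mathbb Z_p$. Every word of $\mathcal U^+$ can be completed, by one of finitely many suffixes, to a word of $\mathcal U^+$ congruent to $I$ modulo $p$. Such words are therefore dense in $G$.

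By Fact 1, finitely many of them, $v_1,\dots,v_s$, generate a dense subgroup. Include among them $U^n$ for every $U\in\mathcal U$, with a common exponent $n$. By Lemma 13(3) the subgroup is rich.

Let $\mathcal F$ consist of the forms $g\mapsto f(g\alpha)$, where $\alpha\lambda$ is a prefix of some $v_i$ and $f$ is a guard of the loop $\lambda$. Let $O$ be given by Proposition 9.

*Reaching a good starting point.* Recall that $G=\overline{S^\mu}$. We find indices $n_1,\dots,n_\mu\in J$ and a word $\rho=\prod_{b\in\mathcal B}b^{k_b}$, with $0\le k_b<P$, such that $y=L_{n_1}\cdots L_{n_\mu}\rho$ has the following properties.

- (a) The word $\lambda_{n_1}\cdots\lambda_{n_\mu}\rho$ is safe from $x$, and $y\in O$.
- (b) For each bounded slope $\varphi$ of a loop in $\mathcal A$, no element of $\varphi(y)+\varphi(\langle\mathcal A\rangle)$ is an offset of a loop in $\mathcal A$.
- (c) For each $\varphi\in\Phi^+$ and each prefix $U'$ of a word of $\mathcal U$, the number $\varphi(y)+\varphi(U')$ exceeds all offsets of loops in $\mathcal A$.
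- (d) For each $\varphi\in\Phi^-$, the number $\varphi(y)$ is within $R$ of $P\varphi(\theta)+P\mathbb Z$.

We first secure (a)–(c) for all the finitely many $\rho$ at once. In (b), $\varphi(y)$ lies in a fixed bounded interval and $\varphi(\langle\mathcal A\rangle)$ is cyclic. So only finitely many values must be excluded, and no level set of $\varphi$ is dense.

Condition (b), membership in $O$, and safety of the final part $\rho$ therefore all hold when $L_{n_1}\cdots L_{n_\mu}$ lies in a certain nonempty open subset of $G$. The preimage of this subset in the product of $\mu$ copies of $S$ is nonempty and open.

Choose the indices from right to left. By Lemma 5(2), some $n_\mu\in J$ leaves a nonempty open set of choices for $(g_1,\dots,g_{\mu-1})$. Intersect it with the open set where no guard of $\lambda_{n_\mu}$ vanishes at $g_1\cdots g_{\mu-1}$. The latter contains $(I,\dots,I)$, so the intersection is nonempty by irreducibility. Continue in the same way.

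At the last step, all but finitely many $n_1\in J$ are admissible, and $\lambda_{n_1}$ is safe from $x$. Taking $n_1$ large gives (c), since the slopes in $\Phi^+$ are rising.

To obtain (d), write $P\theta-\pi(L_{n_1}\cdots L_{n_\mu})=\sum_{b\in\mathcal B}t_b\pi(b)$ with real $t_b$, and take $k_b\equiv\lfloor t_b\rfloor$ modulo $P$.

*The lasso.* Let $i_1i_2\cdots$ be the ultimately periodic sequence that Proposition 9 gives for $y$. Consider the word
$$u\,\lambda_{n_1}\cdots\lambda_{n_\mu}\,\rho\,v_{i_1}v_{i_2}\cdots.$$
It is ultimately periodic, and its period contains $\sigma$ because every loop does. By (a), it is safe up to the end of $\rho$.

Suppose that it is not safe. Then some later loop $\lambda\in\mathcal A$ is started at a point $y'\in\Gamma$ where one of its guards vanishes. By Proposition 9 and normality of the groups $K_\varphi$, the point $y'$ lies on a wall of that guard. Let $\varphi$ be the slope of this wall, so that $\varphi(y')$ is an offset of $\lambda$. There are three cases.

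- If $\varphi$ is bounded, this contradicts (b).
- If $\varphi\in\Phi^+$, it contradicts (c) and Lemma 13(1).
- If $\varphi\in\Phi^-$, then (d) and Lemma 13(1,2) place $\varphi(y')$ at distance more than $R$ from $P\mathbb Z$. But the offsets lie in $[-R,R]$.

The lasso is therefore safe. ∎

## 6. Undecidable Cases

### 6.1. Other Guards

Equality guards, and likewise strict inequalities, express zero tests on integer counters. Programs then simulate Minsky machines [18]. Termination becomes undecidable, and the only infinite run may fail to be ultimately periodic.

### 6.2. Recurrence

Theorem 3 applies to Büchi conditions, but the first semi-algorithm of Section 3.1 does not. The reduction below is the budget argument used by Mayr for lossy counter machines [16].

**Proposition 14.** *It is undecidable whether an affine program with disequality guards has a run that takes a given transition infinitely often. The problem is recursively enumerable relative to the Skolem problem.*

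*Proof.* The second statement follows from Theorem 3 by enumerating lassos. For the first, take a Minsky machine with counters $c_1,c_2$, and add a budget $b$. The program first increments $b$ any number of times, and then simulates the machine.

- An increment of $c_i$ requires $b\ne0$ and decrements $b$.
- A decrement of $c_i$ requires $c_i\ne0$ and increments $b$.
- The zero branch of a test on $c_i$ is unguarded and sets $c_i$ to $0$.
- On halting, a transition $\sigma$ adds $c_1+c_2$ to $b$, clears both counters and restarts the simulation.

After the initial increments, $b+c_1+c_2$ is a natural number that never grows, and it drops at every incorrect zero branch. If $\sigma$ is taken infinitely often, some complete simulation is therefore correct and the machine halts. Conversely, if the machine halts, a large enough budget allows its run to be repeated forever. ∎

## 7. Lassos without a Well Quasi Order

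The table summarizes the situation for affine programs. The last two entries of its first row use [2, 24] for the upper bounds.

| Guards | Lassos are complete | Termination | Recurrence |
|---|---|---|---|
| Polynomial disequalities | Yes | Decidable | $\Sigma^0_1$-complete |
| With equalities or inequalities | No | Undecidable | Undecidable |

Our proof gives no bound on the length of the lasso. No primitive recursive algorithm exists, because reset Petri nets are affine programs with disequality guards and their termination problem is Ackermann-hard [22].

We also leave open the case of polynomial assignments. Lemma 11 holds for arbitrary $p$-adic flows, such as those that interpolate polynomial maps close to the identity [21]. Sections 3.2 and 3.3, however, rely on linearity.
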